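\documentclass[hidelinks]{article}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bias}{\mathrm{Bias}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{center}
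\large\bf Linear Eigenvalue Statistics at the Cusp: the Optimal Sobolev Range
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.91\textwidth}\footnotesize
{\bf Abstract.} We prove the mesoscopic central limit theorem at the edges, small gaps and cusps of Wigner-type matrices for every compactly supported test function in $H^s$, $s>1/2$. Previously two continuous derivatives were required. We make no additional assumption on the matrix or on the scale; in particular, the entries may be discrete. The range of $s$ is optimal: for discrete entries the conclusion fails for a continuous function in $H^{1/2}$.
\end{minipage}
\end{center}

\section{Introduction}

For a Wigner matrix $H$ and a regular function $f$, the linear statistic $\Tr f(H)$ has Gaussian fluctuations of order one. The limiting variance is essentially the squared $\dot H^{1/2}$-norm of $f$. Johansson \cite{Joh} conjectured, for invariant ensembles, that the finiteness of the variance is the only condition needed for this Central Limit Theorem (CLT). On the global scale, the CLT was proved for $f\in H^{3/2+\eps}$ by Shcherbina \cite{Shc} and for $f\in H^{1+\eps}$ by Sosoe and Wong \cite{SW}. Gaussian ensembles are treated under weaker conditions in \cite{Kop,Zha}. The work closest to ours is that of Landon and Sosoe \cite{LS}, who reached $H^{1/2+\eps}$ for Wigner matrices. They assume that $f$ is supported in the bulk and that the entries have smooth densities, and they point out that discrete entries are beyond their method.

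On mesoscopic scales one takes $f(x)=g((x-E_0)/\eta_0)$ with $\eta_0\ll1$, and the limit depends on the shape of the density of states at $E_0$. We refer to \cite{HK,LSX,Rbulk} for the bulk and the regular edges, and to \cite{EL} for correlated entries. The density of a Wigner-type matrix can also have small gaps and cubic-root cusps. Riabov \cite{R} proved the CLT at all these singularities for $g\in C_c^2$, and found the one-parameter family of limiting variances and biases. These variances are weighted $\dot H^{1/2}$-norms, so a gap of one and a half derivatives remained between the hypothesis and the conclusion.

Our main result, Theorem \ref{th:main}, closes this gap in the Sobolev scale. Under exactly the assumptions of \cite{R} on the matrix and on $\eta_0$, the CLT holds for all compactly supported $g\in H^s$ with $s>1/2$. Proposition \ref{prop:sharp} shows that under these assumptions it is false for $s=1/2$.

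As in \cite{SW,LS}, we split $g$ into dyadic frequency pieces. The lowest frequencies are covered by \cite{R}. For each remaining piece we need a second moment bound in terms of its $\dot H^{1/2}$-norm, with a loss of at most $N^\eps$. This takes three arguments.

First, for matrices with a Gaussian component, we compare the eigenvalues with a circular ensemble. We do this in each dyadic window around the singularity, after a change of variables that flattens the density. The two configurations are driven by the same Brownian motions, as in \cite{BEYY}, and are forced to meet by a drift whose cost in relative entropy is small. Such couplings by change of measure go back to \cite{ATW}. No analysis of the stability operator at the cusp is needed.

Second, we remove the Gaussian component by polynomial extrapolation in its size. This combines moment matching \cite{TV} with the idea of the reverse heat flow \cite{EPRSY}, but requires no smoothness of the entries. It works for frequencies up to $N^{1+\eps}$.

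Third, we show that the one- and two-point functions have no oscillations at frequencies between $N^{1+\eps}$ and $N^{2-\eps}$. Beyond $N^{3/2}$, changing a single discrete entry moves an eigenvalue by more than a wavelength, so cumulant expansions are of no use. We exploit instead the quadratic dependence of the eigenvalues on a row of $H$, by a symmetrization in the spirit of G\"otze \cite{Got}. This also gives a Wegner estimate on the scale $N^{-2+\eps}$, which disposes of all higher frequencies, as in \cite{LS}.

Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects the known inputs. Section \ref{sec:proof} reduces the main theorem to Propositions \ref{prop:low} and \ref{prop:high}. The first is proved in Sections \ref{sec:circ} and \ref{sec:extra}, and the second in Section \ref{sec:sub}.

\section{Main Result}\label{sec:main}

\begin{Def}[Wigner-type matrices]\label{def:WT}
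Let $H=H^*$ be an $N\times N$ real $(\beta=1)$ or complex $(\beta=2)$ matrix whose entries are centered and independent up to symmetry. If $\beta=2$, the real and imaginary parts of each off-diagonal entry are independent and have equal variances. Put $S_{ab}:=\E|H_{ab}|^2$, and let $(m_a)_{a=1}^N$ be the solution of
\begin{equation}\label{VDE}
-\frac1{m_a(z)}=z+\sum_bS_{ab}m_b(z),\qquad \im m_a(z)>0,\quad \im z>0 .
\end{equation}
We assume, with constants independent of $N$, that
\[
\text{\rm(A)}\ \ c\le NS_{ab}\le C,\qquad
\text{\rm(B)}\ \ \E|\sqrt NH_{ab}|^p\le C_p\ \text{ for all }p,\qquad
\text{\rm(C)}\ \ |m_a(z)|\le C .
\]
\end{Def}

The function $m:=N^{-1}\sum_am_a$ is the Stieltjes transform of a probability density $\rho$. Let $E_0\in\supp\rho$ be a \emph{singularity}, that is, $\rho(E_0)=0$. Let $\Delta\in[0,\infty]$ be the length of the adjacent gap in the support, so that $\Delta=0$ at a cusp, and put $\Delta_0:=\min\{\Delta,1\}$. If $\Delta>0$, let $\mathfrak s=+1$ or $-1$ according to whether $E_0$ is the left or the right end of a support interval. The eigenvalue spacing at $E_0$ is $\eta_{\mathfrak f}:=\max\{N^{-3/4},N^{-2/3}\Delta_0^{1/9}\}$. We fix $\varepsilon_0>0$ and assume throughout that
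\begin{equation}\label{scale}
N^{\varepsilon_0}\eta_{\mathfrak f}\le\eta_0\le N^{-\varepsilon_0},\qquad \frac{\Delta}{2\eta_0}\to\alpha\in[0,\infty],\qquad \mathfrak s\text{ is eventually constant if }\alpha\ne0 .
\end{equation}
For real test functions we write
\[
X(f):=\Tr f(H)-N\int f(x)\rho(x)\dd x,\qquad X_N(g):=X\Bigl(g\Bigl(\frac{\cdot-E_0}{\eta_0}\Bigr)\Bigr).
\]
The limiting variance found in \cite{R} is
\[
\Var_\alpha(g):=\frac1{4\pi^2}\iint\frac{(g_\alpha(x)-g_\alpha(y))^2}{(x-y)^2}\,\mathcal K_\alpha(x,y)\dd x\dd y .
\]
Its ingredients, and the limiting bias, are as follows.
\begin{itemize}
\item[(i)] \textbf{Edge}, $\alpha=\infty$. Here $g_\infty(x)=g(\mathfrak sx^2)$, $\mathcal K_\infty=1$ and $\Bias_\infty(g)=g(0)/4$.
\item[(ii)] \textbf{Cusp}, $\alpha=0$. Here $g_0(x)=g(x^3)$, $\Bias_0(g)=g(0)/3$ and
\[
\mathcal K_0(x,y)=3\,\mathrm{sign}(xy)\,\frac{x^4+y^4+2xy(x^2+y^2)}{(x^2+xy+y^2)^2}.
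\]
\item[(iii)] \textbf{Mesoscopic gap}, $0<\alpha<\infty$. Here $g_\alpha(x)=g(\mathfrak s\alpha(4x^3-3x-1))$, the integral runs over $|x|,|y|>1$, and
\begin{align*}
\mathcal K_\alpha(x,y)&=6\,\frac{(xy-1)\bigl(3(4x^2-1)(4y^2-1)+8(x^2-y^2)^2\bigr)+2xy(x-y)^2(8xy+1)}{\sqrt{x^2-1}\sqrt{y^2-1}\,(4x^2+4xy+4y^2-3)^2},\\
\Bias_\alpha(g)&=\frac{g_\alpha(1)+g_\alpha(-1)}4-\frac{\sqrt3}{2\pi}\int_{|x|>1}\frac{g_\alpha(x)\,\dd x}{(4x^2-1)\sqrt{x^2-1}} .
\end{align*}
\end{itemize}
By \eqref{limitbound} below, both functionals extend continuously from $C_c^2$ to the compactly supported functions in $H^s(\R)$, $s>1/2$. We keep the same notation for the extensions, and we identify such functions with their continuous representatives.

\begin{theorem}[Mesoscopic CLT at the singularities]\label{th:main}
Let $H$ be as in Definition \ref{def:WT}, let $E_0$ be a singularity, and assume \eqref{scale}. Fix $s>1/2$ and $R>0$. Then there is a constant $C$ such that, for all large $N$ and all $g\in H^s(\R)$ supported in $[-R,R]$,
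\begin{equation}\label{mainbound}
\E X_N(g)^2\le C\|g\|_{H^s}^2 .
\end{equation}
For every such $g$,
\begin{equation}\label{clt}
X_N(g)\xrightarrow{\ d\ }\mathcal N\Bigl(\bigl(\tfrac2\beta-1\bigr)\Bias_\alpha(g),\ \tfrac1\beta\Var_\alpha(g)\Bigr),
\end{equation}
and the mean and the variance of $X_N(g)$ converge to those of the limit.
\end{theorem}

In particular, \eqref{clt} holds for all compactly supported H\"older functions of exponent larger than $1/2$.

\begin{prop}[Optimality]\label{prop:sharp}
In the setting of Theorem \ref{th:main}, suppose that every entry of $H$ takes finitely many values. Then there is $g\in H^{1/2}(\R)\cap C_c(\R)$ such that $X_N(g)\to+\infty$ in probability along a subsequence.
\end{prop}

\begin{remark}[Scope]
Theorem \ref{th:main} extends Theorem 2.4 of \cite{R}, which is used in its proof. We do not treat the bulk or the non-zero local minima of \cite[Theorem 2.5]{R}. Proposition \ref{prop:sharp} says nothing about entries with a density, for which we leave the case $s=1/2$ open.
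\end{remark}

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Notations}
The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the constants in (A)--(C) and on all fixed parameters, but not on $N$. An event is \emph{overwhelming} if its probability is at least $1-N^{-D}$ for every $D$ and all large $N$. We write $Y\prec Z$ if $Y\le N^\xi Z$ is overwhelming for every $\xi>0$. All our random variables are polynomially bounded, so the complement of an overwhelming event is negligible in expectations.

We denote the eigenvalues of $H$ by $\lambda_1\le\dots\le\lambda_N$ and put $G(z):=(H-z)^{-1}$. We fix a small $\eps\in(0,\varepsilon_0/100)$ and work in the interval
\[
I:=[E_0-N^{-\varepsilon_0/2},E_0+N^{-\varepsilon_0/2}].
\]
For $E\in I$, let $\kappa(E)$ be the distance from $E$ to the nearest end of the gap at $E_0$, or to $E_0$ itself if $\Delta=0$.

\subsection{The density and the local law}
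The next lemma is taken from \cite[Theorem 4.1]{AEK}, \cite{Alt} and \cite[Proposition 3.2]{EKS}; the statements are collected in \cite[Section 3.2]{R}.

\begin{lemma}\label{lem:rho}
The functions $m_a$ are uniformly $1/3$-H\"older continuous on the closed upper half-plane. The numbers $m_a(E_0)$ are real, and $|m_a(E_0)|\sim1$. For $E\in I\cap\supp\rho$, $\kappa=\kappa(E)>0$ and $0\le\eta\le\kappa$,
\begin{equation}\label{shape}
\im m(E+\ii\eta)\sim\rho(E)\sim\kappa^{1/2}(\Delta_0+\kappa)^{-1/6},\qquad |m'(E+\ii\eta)|\lesssim\rho(E)/\kappa .
\end{equation}
\end{lemma}

In particular, $\rho\lesssim N^{-\varepsilon_0/6}$ and $\kappa/\rho\lesssim N^{-\varepsilon_0/4}$ on $I\cap\supp\rho$, and $\int_I|\rho'|\lesssim1$.

\begin{lemma}\label{lem:law}
The event $\|H\|\le C$ is overwhelming, the normalized eigenvectors satisfy $\|u_i\|_\infty\prec N^{-1/2}$, and
\begin{gather}
\sup_x\bigl|\#\{i:\lambda_i\le x\}-N\rho((-\infty,x])\bigr|\prec1,\label{count}\\
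\max_{a,b}|G_{ab}(x+\ii\eta)-\delta_{ab}m_a(x+\ii\eta)|\prec(N\eta)^{-1/2},\qquad N^{-1+\eps}\le\eta\le1 .\label{entry}
\end{gather}
\end{lemma}

The bound \eqref{count} is the rigidity estimate of \cite[Corollary 2.6]{EKS}, written for the counting function. The rest is Theorem 1.7 and Corollaries 1.10 and 1.14 of \cite{AEK}. It follows that, simultaneously for all compactly supported $f$ and all $z$ with $\eta=\im z\ge N^{-3}$,
\begin{equation}\label{crude}
|X(f)|\prec\|f'\|_1,\qquad \sum_i\frac1{|\lambda_i-z|}\prec N+\frac1\eta,\qquad \max_{a,b}|G_{ab}(z)|\prec1+\frac1{N\eta}.
\end{equation}

For $f\in C_c^\infty(\R)$ put $\wt f(x+\ii y):=\sum_{j\le n}(\ii y)^jf^{(j)}(x)/j!$. The Cauchy--Pompeiu formula in the strip $|y|\le\eta'$ gives the deterministic identity
\begin{equation}\label{HS}
\Tr f(H)=\frac1\pi\im\int\wt f(x+\ii\eta')\Tr G(x+\ii\eta')\dd x+O\bigl(N(\eta')^n\|f^{(n+1)}\|_1\bigr).
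\end{equation}

\subsection{Twice differentiable test functions}
We use the following results of \cite{R}, numbered as in the arXiv version of July 2023.

\begin{prop}[{\cite[Theorem 2.4, Propositions 4.1 and 4.2]{R}}]\label{prop:R}
There are $c=c(\varepsilon_0)>0$ and $\widehat\alpha=\widehat\alpha_N\in[0,\infty]$ such that the following holds for every $g\in C_c^2(\R)$. The convergence \eqref{clt} holds, $\Var_{\widehat\alpha}(g)\to\Var_\alpha(g)$, and $\Bias_{\widehat\alpha}(g)\to\Bias_\alpha(g)$. The characteristic function $\phi$ of $X_N(g)-\E X_N(g)$ and the mean satisfy, for $|\lambda|\le1$,
\[
\phi'(\lambda)=-\tfrac\lambda\beta\Var_{\widehat\alpha}(g)\,\phi(\lambda)+O_g(N^{-c}),\qquad \E X_N(g)=\bigl(\tfrac2\beta-1\bigr)\Bias_{\widehat\alpha}(g)+O_g(N^{-c}).
\]
\end{prop}

We also need that, uniformly in $\alpha\in[0,\infty]$,
\begin{equation}\label{limitbound}
\Var_\alpha(g)\lesssim\|g\|_{\dot H^{1/2}}^2,\qquad|\Bias_\alpha(g)|\lesssim\|g\|_\infty .
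\end{equation}
The second bound is clear. For the first, we use the norm equivalences in \cite[Theorem 2.4]{R}. They bound $\Var_\alpha(g)$ by a universal constant times a sum of at most four terms $\|g(a+b\,p(|x|))\|^2_{\dot H^{1/2}}$, where $a,b\in\R$ and $p(x)$ is one of
\[
x^2,\quad x^3,\quad x^{3/2},\quad P\bigl(\sqrt{1+x^2}\bigr),\quad P\Bigl(\sqrt{\tfrac12+\tfrac12\sqrt{1+4x^2}}\Bigr),\qquad P(t):=4t^3-3t-1 .
\]
Each of these five functions satisfies $xp'(x)\sim p(x)$ on $(0,\infty)$, so its odd extension is quasisymmetric. Composition with a quasisymmetric map is bounded on $\dot H^{1/2}$ \cite{NS}, and this seminorm is invariant under affine maps. This proves \eqref{limitbound}.

\section{Proof of the Main Result}\label{sec:proof}

\begin{Def}[Packets]
Let $q\ge1$ and $0<\eta\le N^{-\varepsilon_0}$. A function $f$ is a \emph{$q$-packet on the scale $\eta$} if $f=F^{(q)}$ for some $F\in C_c^\infty(I)$ with $\|F^{(j)}\|_2\le C_j\eta^{q-j+1/2}$ for all $j\ge0$. The constants $C_j$ do not depend on $N$ or $\eta$.
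\end{Def}

By the Sobolev inequality, for every partition of $\R$ into intervals $J$ of length at least $\eta$,
\begin{equation}\label{sups}
\sum_J\sup_J|F^{(j)}|^2\lesssim\eta^{2(q-j)} .
\end{equation}
In particular $\|f^{(j)}\|_\infty\lesssim\eta^{-j}$. We deduce Theorem \ref{th:main} from two estimates.

\begin{prop}\label{prop:packet}
There is $q=q(\eps)$ such that every $q$-packet, on any scale, satisfies $\E X(f)^2\lesssim N^{7\eps}$.
\end{prop}

\begin{lemma}\label{lem:smooth}
There is $c_0=c_0(\varepsilon_0)>0$ such that, uniformly over $g\in C^2$ supported in $[-R-1,R+1]$,
\[
\E X_N(g)^2\lesssim\|g\|_{H^s}^2+N^{-c_0}\|g\|_{C^2}^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $s\le1$. Take $\eps$ with $16\eps\le c_0(s-\frac12)$, and take $q$ from Proposition \ref{prop:packet}. Choose $\varphi\in C_c^\infty(-1,1)$ with integral one and with vanishing moments of orders $1,\dots,q$. Write $\varphi_h:=h^{-1}\varphi(\cdot/h)$, and similarly for other kernels. Then $\psi:=\varphi_{1/2}-\varphi$ equals $\Psi^{(q)}$ for some $\Psi\in C_c^\infty(-1,1)$ with integral zero. By Plancherel's identity,
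\[
\|(g*\Psi_h)^{(j)}\|_2\le C_jh^{s-j}\|g\|_{H^s},\qquad j\ge0,\quad h\le1 .
\]
Since $g*\psi_h=h^q(g*\Psi_h)^{(q)}$, the function $(g*\psi_h)((\cdot-E_0)/\eta_0)$ is $h^{s-1/2}\|g\|_{H^s}$ times a $q$-packet on the scale $h\eta_0$. The series $g-g*\varphi_h=\sum_{j\ge0}g*\psi_{2^{-j}h}$ converges uniformly. Hence Proposition \ref{prop:packet} gives
\[
\bigl(\E X_N(g-g*\varphi_h)^2\bigr)^{1/2}\lesssim N^{4\eps}h^{s-1/2}\|g\|_{H^s}.
\]
For $h=N^{-c_0/4}$, the right-hand side is at most $\|g\|_{H^s}$. Moreover $\|g*\varphi_h\|_{C^2}\lesssim h^{-2}\|g\|_{H^s}$, so Lemma \ref{lem:smooth} gives $\E X_N(g*\varphi_h)^2\lesssim\|g\|_{H^s}^2$. This proves \eqref{mainbound}.

By \eqref{mainbound}, applied with $R+1$, we have $X_N(g*\varphi_h)\to X_N(g)$ in $L^2$ as $h\to0$, uniformly in $N$. For fixed $h$, the CLT and the convergence of the first two moments hold by Proposition \ref{prop:R} and \eqref{secondmoment} below. They pass to $g$ because of \eqref{limitbound}.
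\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Fix $g$ and let $Z:=X_N(g)-\E X_N(g)$. Since $|Z|\prec1$ by \eqref{crude},
\[
\phi(\lambda)=1+O_g(N^{c/4}\lambda^2),\qquad\phi'(\lambda)=-\lambda\E Z^2+O_g(N^{c/4}\lambda^2).
\]
Proposition \ref{prop:R} with $\lambda=N^{-c/2}$ therefore gives, with $c_0:=c/4$,
\begin{equation}\label{secondmoment}
N^{c_0}\Bigl[\E X_N(g)^2-\tfrac1\beta\Var_{\widehat\alpha}(g)-\bigl(\tfrac2\beta-1\bigr)^2\Bias_{\widehat\alpha}(g)^2\Bigr]=O_g(1).
\end{equation}
The left-hand sides are continuous quadratic forms on the Banach space of $C^2$ functions supported in $[-R-1,R+1]$. By polarization and the uniform boundedness principle, they are $O(\|g\|_{C^2}^2)$ uniformly in $N$. Now use \eqref{limitbound}.
\end{proof}

\subsection{The three frequency ranges. Proof of Proposition \ref{prop:packet}}
Put $\ell:=N^{-1+2\eps}$. By Lemma \ref{lem:rho} and \eqref{count}, every interval of length $O(\ell)$ that meets $I$ contains $\prec1$ eigenvalues. We need the following two results.

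\begin{prop}\label{prop:low}
Every packet on a scale $\eta\ge N^{-1-\eps}$ satisfies $\E X(f)^2\lesssim N^{7\eps}$.
\end{prop}

\begin{prop}\label{prop:high}
There is $\delta=\delta(\eps)\in(0,\eps)$ with the following property. Let $N^{-2+3\eps}\le\eta\le N^{-1-\eps}$ and $x\in I$. Let $\mathcal Y=1$, or $\mathcal Y=\Tr G(y\pm\ii\eta)$ with $y\in I$ and $|x-y|>2\ell$. Then, for every fixed $j$,
\[
\bigl|\partial_x^j\,\E[\mathcal Y\,\Tr G(x+\ii\eta)]\bigr|\lesssim N^6(N^\delta\eta)^{-j}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:packet}]
Take $q\ge40/\delta$. Put $\eta_1:=N^{-2+4\eps}$ and $\eta_2:=N^{-1-\eps}$. The scales $\eta\ge\eta_2$ are covered by Proposition \ref{prop:low}. For $\eta\le\eta_2$, one integration by parts gives $N|\int f\rho|\lesssim N\eta\int_I|\rho'|\lesssim1$. So it remains to bound $\E(\Tr f(H))^2$.

Let $\eta_1\le\eta\le\eta_2$. Take a smooth partition of unity $(\chi_k)$ on the scale $\ell$ and put $f_k:=(\chi_kF)^{(q)}$. Suppose that the supports of $\chi_k$ and $\chi_{k'}$ are more than $2\ell$ apart. Apply \eqref{HS} to $f_k$ and $f_{k'}$ with $\eta'=N^{-\delta/2}\eta$ and large $n$. The extension of $f_k$ is the $q$-th $x$-derivative of the extension of $\chi_kF$, and the latter is $O(\eta^q)$. Integrating by parts $q$ times and using Proposition \ref{prop:high} at the height $\eta'$, we get
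\[
\bigl|\E[\Tr f_k(H)\Tr f_{k'}(H)]\bigr|\lesssim N^6\eta^q(N^\delta\eta')^{-q}+N^{-10}\lesssim N^{-10}.
\]
Each $k$ has $O(1)$ remaining partners $k'$, and $|\Tr f_k(H)|\prec\|f_k\|_\infty$. Hence, by \eqref{sups},
\[
\E(\Tr f(H))^2\lesssim1+N^\eps\sum_k\|f_k\|_\infty^2\lesssim N^\eps .
\]

Let $\eta\le\eta_1$. Expand $\E\Tr G(x+\ii\eta_1)$ by Taylor's formula around $x+\ii\eta_2$, to order $q-1$. By \eqref{crude}, each Taylor term is $O(N^{1+2\eps})$. By Proposition \ref{prop:high}, the remainder is at most $C\int_{\eta_1}^{\eta_2}N^6(N^\delta y)^{-q}y^{q-1}\dd y\lesssim1$. Taking the imaginary part, we obtain the Wegner estimate
\[
\E\#\{i:\lambda_i\in J\}\lesssim N^{1+2\eps}\eta_1
\]
for all intervals $J$ of length $\eta_1$ that meet $I$. The Cauchy--Schwarz inequality and \eqref{sups} now give
\[
\E(\Tr f(H))^2\le N\,\E\Tr f(H)^2\lesssim N^{2+2\eps}\eta_1\sum_J\sup_Jf^2\lesssim N^{6\eps}.\qedhere
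\]
\end{proof}

\subsection{Optimality. Proof of Proposition \ref{prop:sharp}}
For each $N$, the possible eigenvalues of $(H-E_0)/\eta_0$ in $[-1,1]$ form a finite set. Points have zero $H^{1/2}$-capacity. So there is $\phi_N\in C_c^\infty(-2,2)$ that equals one on this set and satisfies $0\le\phi_N\le1$, $\|\phi_N\|_{H^{1/2}}\le1$ and $\|\phi_N\|_1\le1/N$. By \eqref{scale} and \eqref{shape}, we have $N\rho([E_0-\eta_0,E_0+\eta_0])\gtrsim N^{\varepsilon_0}$. Hence, by \eqref{count}, the event $X_N(\phi_N)\ge cN^{\varepsilon_0}$ is overwhelming.

Let $g:=\sum_jN_j^{-\varepsilon_0/2}\phi_{N_j}$, where $N_j$ increases sufficiently fast. Then $g\in H^{1/2}\cap C_c$. In $X_{N_j}(g)$, the $j$-th term contributes at least $cN_j^{\varepsilon_0/2}$. The earlier terms contribute at most $N_j^{\varepsilon_0/4}$ in absolute value, by \eqref{crude}. The later terms contribute at most $2N_j\sum_{i>j}N_i^{-\varepsilon_0/2}\le1$. So $X_{N_j}(g)\to+\infty$ in probability.\qed

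\section{Comparison with the Circular Ensemble}\label{sec:circ}

In this section $H$ satisfies Definition \ref{def:WT} and has the form $H=H_0+\sqrt\tau\,\Gamma$ with $\tau\ge N^{-\varepsilon_0/5}$. Here $\Gamma$ is a GOE or GUE matrix, independent of $H_0$, with off-diagonal variance $1/N$.

\begin{prop}\label{prop:window}
There is $c_1\sim1$ with the following property. Let $E\in I\cap\supp\rho$, $\kappa:=\kappa(E)$ and $\varrho:=\rho(E)$, and assume $N\varrho\kappa\ge N^{3\eps}$. Let $f$ be smooth and supported in $[E-c_1\kappa,E+c_1\kappa]$, with $\|f\|_2\|f'\|_2\lesssim1$ and $\|f'\|_\infty\le N^3$. Then $\E X(f)^2\lesssim N^{4\eps}$.
\end{prop}

\begin{cor}\label{cor:gauss}
For $H$ as above, every packet on a scale $\eta\ge N^{-2}$ satisfies $\E X(f)^2\lesssim N^{7\eps}$.
\end{cor}

\begin{proof}
Let $\mathcal W$ be the set of $E\in I$ with $N\rho(E)\kappa(E)\ge N^{3\eps}$. Choose $O(\log N)$ smooth functions $\chi_E\ge0$, supported in windows as in Proposition \ref{prop:window}, with $|\chi_E'|\lesssim1/\kappa(E)$. We arrange that $\sum\chi_E\le1$, with equality on $\mathcal W$. Then
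\[
\|f\chi_E\|_2\|(f\chi_E)'\|_2\le\|f\|_2\|f'\|_2+\|f\|_\infty^2\|\chi_E\|_2\|\chi_E'\|_2\lesssim1,
\]
so the proposition applies to each $f\chi_E$. By \eqref{shape}, the set $I\setminus\mathcal W$ lies in an interval of $\rho$-mass $O(N^{3\eps-1})$. By \eqref{count}, the rest of $f$ therefore contributes $O(N^{3\eps})$ to $X(f)$ on an overwhelming event.
\end{proof}

The rest of the section proves Proposition \ref{prop:window}. We put $M:=N^\eps$ and $T:=\kappa/\varrho$, so that $N^{-1}\le T\le\tau$. Moving part of the Gaussian component into $H_0$, we write $H=H_0+\sqrt T\,\Gamma$.

\subsection{Local coordinates}
The eigenvalues of $H$ are the values at time $\ft=T$ of the Dyson Brownian motion
\[
\dd\lambda_i=\sqrt{\frac2{\beta N}}\,\dd B_i+\frac1N\sum_{j\ne i}\frac{\dd\ft}{\lambda_i-\lambda_j}
\]
started from the spectrum of $H_0$. Let $\mu_\ft$ be the free convolution of the empirical spectral measure of $H_0$ with the semicircle law of variance $\ft$.

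We use the rigidity theorem of Huang and Landon \cite[Corollary 3.2]{HL}. It states that, for arbitrary initial data in a fixed bounded interval, the following event is overwhelming: for all $\ft\le(\log N)^{-2}$ and all $i$, the particle $\lambda_i(\ft)$ lies within $N^{-D}$ of the interval between the quantiles of $\mu_\ft$ with indices $i\pm(\log N)^C$. The density of $\mu_\ft$ is at most $\ft^{-1/2}$ \cite{Bia}. Hence, given $H_0$ with $\|H_0\|\le C$, the event
\begin{equation}\label{HLrig}
\sup_x\bigl|\#\{i:\lambda_i(\ft)\le x\}-N\mu_\ft((-\infty,x])\bigr|\le M,\qquad T/2\le\ft\le T,
\end{equation}
is overwhelming. Comparing with \eqref{count} at $\ft=T$, we see that
\begin{equation}\label{murho}
\sup_xN|\mu_T((-\infty,x])-\rho((-\infty,x])|\le2M
\end{equation}
on an overwhelming event. This event depends only on $H_0$. We condition on such an $H_0$ from now on.

\begin{lemma}\label{lem:free}
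Let $m_\ft$ be the Stieltjes transform of the free convolution of a probability measure with the semicircle law of variance $\ft$. Put $z_0:=E+\ii c\kappa$, $\sm:=m_T(z_0)$ and $E_\ft:=E+(T-\ft)\re\sm$. Suppose that $\im\sm\sim\varrho$ and $|m_T'(z_0)|\lesssim\varrho/\kappa$, and that $c$ is small in terms of these implicit constants. Then $m_\ft(E_\ft+\zeta)$ extends holomorphically to $|\zeta|\le c\kappa$, $|\ft-T|\le cT$, where it differs from $\sm$ by at most $\frac12\im\sm$.
\end{lemma}

\begin{proof}
For $\im z>0$ we have $m_\ft(z)=m_0(\omega)$, where $\omega$ is the unique solution of $z=\omega-\ft m_0(\omega)$ in the upper half-plane \cite{Bia}. The point $\omega_0:=z_0+T\sm$ satisfies $m_0(\omega_0)=\sm$ and $\im\omega_0\sim\kappa$. Harnack's inequality and $|m_0'|\le\im m_0/\im\omega$ give $|m_0(\omega)-\sm|\lesssim\varrho$ for $|\omega-\omega_0|\le\frac12\im\omega_0$. For $z=E_\ft+\zeta$, the equation for $\omega$ reads
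\[
\zeta=\omega-\omega_0-\ft\,(m_0(\omega)-\sm)+\ii c\kappa+\ii(T-\ft)\im\sm .
\]
In the variables $\zeta/\kappa$, $(\omega-\omega_0)/\kappa$ and $\ft/T$, this is a holomorphic equation with bounded terms. Its $\omega$-derivative at $(\omega_0,T)$ is $1-Tm_0'(\omega_0)=(1+Tm_T'(z_0))^{-1}$, which is bounded away from zero. The implicit function theorem gives the claim.
\end{proof}

The lemma applies to $\mu_\ft$, by \eqref{shape}, \eqref{murho} and $N\varrho\kappa\ge M^3$. It also applies to $\rho$. Indeed, by uniqueness in \eqref{VDE}, $\rho$ is the free convolution of the semicircle law of variance $T$ with the measure associated with the variances $S_{ab}-T/N$.

Put $L:=c_1N\varrho\kappa$ with $c_1$ small, and
\[
t_k:=LN^{-k\eps},\qquad k_*:=\lceil20/\eps\rceil,\qquad t_*:=t_1+\dots+t_{k_*}.
\]
We pass to the coordinates $y=N\varrho(x-E_\ft)$ and $t=t_*-N\varrho^2(T-\ft)\in[0,t_*]$, and regard $f$ as a function of $y$ supported in $[-L,L]$. Let $\Theta(t,y):=N\mu_\ft((-\infty,x])-i_0$, where the integer $i_0$ is chosen so that $|\Theta(t_*,0)|\le1$. We shift the particle labels by $i_0$. The particles then solve
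\[
\dd y_i=\sqrt{2/\beta}\,\dd B_i+\Bigl[\sum_{j\ne i}\frac1{y_i-y_j}+v_0\Bigr]\dd t,\qquad v_0:=\frac{\re\sm}\varrho .
\]
The density $p:=\partial_y\Theta$ and the velocity $v:=-\partial_t\Theta/p$ satisfy $v(t,y)=\mathrm{p.v.}\int\frac{p(t,y')}{y-y'}\dd y'+v_0$, by the equation $\partial_\ft m_\ft=m_\ft m_\ft'$. Lemma \ref{lem:free} shows that, for $|y|\le10L$,
\begin{equation}\label{Theta}
p\sim1,\qquad|\partial_t^a\partial_y^b\Theta|\lesssim L^{1-a-b}\quad\text{for all }a,b\ge0 .
\end{equation}

Let $\Xi(y):=N(\mu_T-\rho)((-\infty,x])$. Then $|\Xi|\le2M$ and $|\Xi^{(j)}|\lesssim L^{1-j}$ on the same interval. The Landau--Kolmogorov inequality with large $j$ gives $|\Xi'|\lesssim M^2/L$. Since $\|f\|_\infty\lesssim1$, we get $|\int f\,\Xi'|\lesssim M^2$. So it suffices to prove
\begin{equation}\label{goal}
\E\Bigl(\sum_if(y_i(t_*))-\int f(y)p(t_*,y)\dd y\Bigr)^2\lesssim N^{4\eps}.
\end{equation}

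Let $h(u):=\chi(u/L)/u$. Here $\chi$ is smooth, even, non-increasing on $[0,\infty)$, supported in $[-1,1]$, and equal to one near zero. Put
\[
b(t,y):=v(t,y)-\mathrm{p.v.}\int h(y-y')p(t,y')\dd y' .
\]
For $|y|\le3L$ we have $|b|\lesssim1$ and $|\partial_yb|\lesssim1/L$. The function $1/u-h(u)$ has total variation $O(1/L)$. Hence, as long as \eqref{HLrig} holds, the drift of a particle with $|y_i|\le3L$ is
\begin{equation}\label{drift}
\sum_{j\ne i}h(y_i-y_j)+b(t,y_i)+O(M/L).
\end{equation}

\subsection{The reference process}
The circular ensemble with $n$ points is the law on $(\R/n\mathbb Z)^n$ with density proportional to $\prod_{i<j}|\sin\frac\pi n(\theta_i-\theta_j)|^\beta$. For smooth real $\varphi$ on $\R/n\mathbb Z$ with Fourier coefficients $\widehat\varphi_k$, it satisfies
\begin{equation}\label{szego}
\E\exp\Bigl(\sum_i\varphi(\theta_i)-\int\varphi\Bigr)\le\exp\Bigl(2\sum_{k\ge1}k|\widehat\varphi_k|^2\Bigr)\le\exp\bigl(C\|\varphi\|_2\|\varphi'\|_2\bigr).
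\end{equation}
For $\beta=2$ the first inequality holds without the factor $2$, because the normalized Toeplitz determinants increase to the strong Szeg\H o limit \cite[Chapter 6]{Sim}. For $\beta=1$ we use the theorem of Dyson and Gunson \cite{Gun}: the alternate points of the union of two independent $\beta=1$ ensembles form a $\beta=2$ ensemble. The Cauchy--Schwarz inequality for the two alternating halves then gives \eqref{szego}.

Choose an integer $n\sim L$ and a function $\wt\Theta(t,y)$ that equals $\Theta$ for $|y|\le5L$ and satisfies $\wt\Theta(t,y+20L)=\wt\Theta(t,y)+n$. We require that $\wt p:=\partial_y\wt\Theta\sim1$, and that the derivative bounds \eqref{Theta} hold everywhere. Consider ordered periodic configurations, $x_{i+n}=x_i+20L$, evolving by
\begin{equation}\label{ref}
\dd x_i=\sqrt{2/\beta}\,\dd B_i+\Bigl[\wt p(x_i)\sum_{j\ne i}\frac\pi n\cot\frac\pi n\bigl(\wt\Theta(x_i)-\wt\Theta(x_j)\bigr)+\frac{\partial_y\wt p}{\beta\wt p}(x_i)-\frac{\partial_t\wt\Theta}{\wt p}(x_i)\Bigr]\dd t .
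\end{equation}
The sum runs over one period, and the argument $t$ is suppressed. Equation \eqref{ref} differs from the circular Dyson Brownian motion by a smooth bounded drift. So it has a unique strong solution, without collisions.

By It\^o's formula, $\theta_i:=\wt\Theta(t,x_i)$ has the generator $\beta^{-1}\Pi^{-1}\sum_i\partial_i(\wt p(x_i)^2\,\Pi\,\partial_i)$, where $\Pi$ is the circular density. Thus the circular ensemble is stationary for $\theta$. Let $\wt x$ be the solution of \eqref{ref} for which $\theta(0)$ is an independent sample of this ensemble, with $\theta_1(0)$ the first positive point.

\begin{lemma}\label{lem:refrig}
The event that $|\wt\Theta(t,\wt x_i(t))-i|\le M$ for all $i$ and all $t\le t_*$ is overwhelming.
\end{lemma}

\begin{proof}
Apply the first bound in \eqref{szego} to indicators of intervals with integer ends, smoothed on the unit scale. For these, $\sum k|\widehat\varphi_k|^2\lesssim\log n$. So at a fixed time the number of points $\theta_i$ in any interval differs from its length by $O(M^{1/2})$, on an overwhelming event. These smooth statistics have polynomially bounded drift and diffusion coefficients, since the singular terms cancel upon symmetrization. A union bound over a fine time grid makes the estimate uniform in $t$.

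It remains to control $\bar\theta:=n^{-1}\sum_{i=1}^n(\theta_i-i)$, which is $O(M^{1/2})$ at time zero. Its martingale part has quadratic variation $O(1)$. Its drift is
\[
\frac1{2n}\sum_{i\ne j}\bigl(\wt p(\wt x_i)^2-\wt p(\wt x_j)^2\bigr)\frac\pi n\cot\frac\pi n(\theta_i-\theta_j)+O(1/L).
\]
The summand is a smooth function of $(\theta_i,\theta_j)$ with zero integral and with gradient $O(L^{-2})$. So the drift is $O(M^{1/2}/L)$, and the claim follows from $t_*\le L$.
\end{proof}

The drift in \eqref{ref} can be written as
\begin{equation}\label{refdrift}
\sum_{j\in\mathbb Z\setminus\{i\}}h(x_i-x_j)+\sum_{j=1}^n\mathcal R(t,x_i,x_j)+\wt v(t,x_i).
\end{equation}
Here $\mathcal R$ is the difference between the cotangent kernel and the periodization of $h$. It is smooth, with $|\mathcal R|\lesssim L^{-1}$ and $|\nabla\mathcal R|\lesssim L^{-2}$. Also $\wt v=-\partial_t\wt\Theta/\wt p+O(1/L)$ and $|\partial_y\wt v|\lesssim1/L$.

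Suppose that $|\wt\Theta(x_j)-j|\lesssim M$ for all $j$. Then the second sum in \eqref{refdrift} equals $\int\mathcal R(t,x_i,y')\wt p(y')\dd y'+O(M/L)$, where the integral runs over one period. The principal value integral of the cotangent vanishes. Therefore, for $|x_i|\le3L$, the drift of $x_i$ is given by the \emph{same} expression \eqref{drift}, with $x$ in place of $y$.

\subsection{The coupling}
Define $\gamma_i$ by $\Theta(t_*,\gamma_i)=i$, and put
\[
\mathcal I:=\{i:|\gamma_i|\le4L\},\qquad\mathcal I_k:=\{i:|\gamma_i|\le a_kL\},\qquad a_k:=1+1/k .
\]
For $i\in\mathcal I$ we use the same Brownian motion in the equations for $y_i$ and $\wt x_i$. The remaining motions are independent. Let $\sigma$ be the first time at which \eqref{HLrig} or the bound of Lemma \ref{lem:refrig} fails. The event $\sigma>t_*$ is overwhelming. Before time $\sigma$, for $i\in\mathcal I$, we have $|y_i-\wt x_i|\lesssim M$ and $|y_i-\gamma_i|\lesssim M+t_*=o(L)$.

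Divide $[0,t_*]$ into consecutive \emph{stages} of lengths $t_1,\dots,t_{k_*}$, and put $r_k:=(\log N)^2/t_k$. Let $x$ solve \eqref{ref} with the same initial data and the same noise as $\wt x$, but with the additional drift
\[
\mathsf c_i:=-r_k\,(x_i-y_i)\,\mathbf 1\{i\in\mathcal I_k,\ t<\sigma\}\qquad\text{during stage }k,
\]
extended periodically in $i$. We truncate $x_i-y_i$ at $\pm N$ in this definition. The drift is then bounded and Girsanov's theorem applies. The next bound shows that the truncation is never active.

We claim that, before time $\sigma$,
\begin{equation}\label{apriori}
D:=\max_i|x_i-\wt x_i|\lesssim M .
\end{equation}
Suppose that $x_i-\wt x_i=D$; the other sign is symmetric. Then $x_i-x_j\ge\wt x_i-\wt x_j$ for all $j$. The function $h$ is non-increasing on each half-line. So the first sum in \eqref{refdrift} gives a non-positive contribution to the derivative of $x_i-\wt x_i$. The other two terms give $O(D/L)$. Finally, $\mathsf c_i\le0$ as soon as $D\ge\max_{j\in\mathcal I}|y_j-\wt x_j|$. Gronwall's inequality proves \eqref{apriori}. Thus $u_i:=x_i-y_i=O(M)$ for $i\in\mathcal I$, and \eqref{drift} is valid for both $x$ and $y$.

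Choose smooth functions $0\le w_k\le1$ on the scale $L$, supported in $(-a_kL,a_kL)$ and equal to one on a neighborhood of $[-a_{k+1}L,a_{k+1}L]$. Both margins are taken of order $L$. Define
\[
\Phi_k(x,y):=\Bigl(\int_y^xw_k\Bigr)^2,\qquad e_k(t):=\E\,\mathbf 1_{t<\sigma}\sum_{i\in\mathcal I}\Phi_k(x_i,y_i),\qquad d_k(t):=\E\,\mathbf 1_{t<\sigma}\sum_{i\in\mathcal I_k}u_i^2 .
\]
Then $d_{k+1}\le e_k\le d_k$ and $d_1\lesssim M^2t_0$.

\begin{lemma}\label{lem:energy}
In the sense of distributions, $e_k'\le CM^2$ on $[0,t_*]$. During stage $k$,
\[
e_k'\le-r_ke_k+CM^2+Cr_kM^2L^{-2}d_k .
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_k$. We have $\partial_1\partial_2\Phi=-2w_k(x)w_k(y)\le0$. For $|x-y|\lesssim M$ we also have
\[
|\nabla\Phi|\lesssim M,\qquad|\partial_1^2\Phi|\lesssim1,\qquad|(\partial_1+\partial_2)^j\Phi|\lesssim M^2L^{-j}.
\]
Apply It\^o's formula to $\sum_i\Phi(x_i,y_i)$ up to time $\sigma$. Killing at $\sigma$ only decreases the expectation. Since $x_i$ and $y_i$ have the same noise, the second order term is $\beta^{-1}\sum_i(\partial_1+\partial_2)^2\Phi\lesssim M^2$. The last two terms of \eqref{drift} contribute $O(M^2/L)$ for each $i$, hence $O(M^2)$ in total.

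Only indices in $\mathcal I$ interact through $h$ with an index at which $\nabla\Phi\ne0$. So the singular terms can be grouped into $O(L^2)$ pairs $i<j$ in $\mathcal I$. Put $A:=x_i-x_j$ and $A':=y_i-y_j$; these numbers have the same sign. The pair contributes
\[
h(A)\bigl(\partial_1\Phi(x_i,y_i)-\partial_1\Phi(x_j,y_j)\bigr)+h(A')\bigl(\partial_2\Phi(x_i,y_i)-\partial_2\Phi(x_j,y_j)\bigr).
\]
Replacing $\chi(A'/L)$ by $\chi(A/L)$ in $h(A')$ costs $O(M^2/L^2)$. Denote averages over the segment from $(x_j,y_j)$ to $(x_i,y_i)$ by a bar. After the replacement, the contribution is
\[
\chi(A/L)\Bigl[\overline{\partial_1^2\Phi}+\overline{\partial_2^2\Phi}+\Bigl(\frac A{A'}+\frac{A'}A\Bigr)\overline{\partial_1\partial_2\Phi}\Bigr]\le\chi(A/L)\,\overline{(\partial_1+\partial_2)^2\Phi}\lesssim\frac{M^2}{L^2}.
\]
Here we used $A/A'+A'/A\ge2$ and $\partial_1\partial_2\Phi\le0$. The sum over all pairs is therefore at most $CM^2$.

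Finally, let $\bar w$ be the mean of $w_k$ between $y_i$ and $x_i$. Then $\Phi=\bar w^2u_i^2$ and $\partial_1\Phi=2w_k(x_i)\bar wu_i$. Thus $\mathsf c_i\partial_1\Phi\le0$ at all times. Since $|w_k(x_i)-\bar w|\lesssim M/L$, we have $2w_k(x_i)\bar w\ge\bar w^2-CM^2/L^2$. So during stage $k$, for $i\in\mathcal I_k$,
\[
\mathsf c_i\,\partial_1\Phi\le-r_k\Phi+Cr_kM^2L^{-2}u_i^2 .
\]
For $i\notin\mathcal I_k$ we have $\Phi(x_i,y_i)=0$. This proves both bounds.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
We claim that $d_k\lesssim M^2t_{k-1}$ from the beginning of stage $k$ onwards. This holds for $k=1$. If it holds for $k$, then Lemma \ref{lem:energy} shows that, at the end of stage $k$,
\[
e_k\lesssim e^{-(\log N)^2}M^2t_{k-1}+M^2t_k+M^4L^{-2}t_{k-1}\lesssim M^2t_k .
\]
The remaining time is $O(t_k)$, so this bound persists until $t_*$. As $d_{k+1}\le e_k$, the claim follows. It has two consequences:
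\begin{equation}\label{cost}
\E\int_0^{t_*}\sum_{i=1}^n\mathsf c_i^2\,\dd t\lesssim\sum_kr_k^2\,t_k\,M^2t_{k-1}\lesssim N^{4\eps},\qquad d_{k_*+1}(t_*)\lesssim N^{-18}.
\end{equation}

Extend $f$ periodically when it is evaluated at the $x_i$. At time $t_*<\sigma$, every particle in the support of $f$ has its label in $\mathcal I_{k_*+1}$, modulo $n$ in the case of $x$. By the second bound in \eqref{cost}, we may therefore replace the left-hand side of \eqref{goal} by $\E Z^2$, where
\[
Z:=\sum_{i=1}^nf(x_i(t_*))-\int f(y)p(t_*,y)\dd y .
\]
By Girsanov's theorem, there is a measure $\mathbb Q$ under which $x$ solves \eqref{ref} without the additional drift. The relative entropy $\mathrm{Ent}(\mathbb P|\mathbb Q)$ is $\beta/4$ times the first expectation in \eqref{cost}. Under $\mathbb Q$, the points $\wt\Theta(t_*,x_i(t_*))$ form a circular ensemble. Since $\wt p\sim1$ and $\|f\|_2\|f'\|_2\lesssim1$, the bound \eqref{szego} gives $\E_{\mathbb Q}e^{\lambda Z}\le e^{C\lambda^2}$ for all real $\lambda$. Hence $\E_{\mathbb Q}e^{cZ^2}\le2$. The entropy inequality now yields
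\[
c\,\E Z^2\le\mathrm{Ent}(\mathbb P|\mathbb Q)+\log2\lesssim N^{4\eps}.\qedhere
\]
\end{proof}

\section{Removal of the Gaussian Component}\label{sec:extra}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $(h_\nu)$ be the independent real coordinates of $H$. There are at most $N^2$ of them, and $v_\nu:=N\E h_\nu^2\sim1$. For small $\tau\ge0$ put
\[
h_\nu^\tau:=w_\nu h_\nu+\sqrt{\tau/N}\,g_\nu .
\]
Here all variables are independent and $g_\nu$ is a standard Gaussian. The multiplier $w_\nu$ takes the values $2,0,1$ with probabilities $p$, $7p$, $1-8p$, where $p:=\tau/(4v_\nu)$. Then $\E w_\nu^2=1-\tau/v_\nu$ and $\E w_\nu^3=1$. So the first three moments of $h_\nu^\tau$ do not depend on $\tau$. The resulting matrices $H^\tau$ satisfy Definition \ref{def:WT} uniformly, with the same $S$, and they contain an independent summand $\sqrt{\tau/2}\,\Gamma$.

For a smooth function $\varphi$ of one variable put $\mathcal J\varphi(x):=\varphi(2x)+7\varphi(0)-8\varphi(x)$. Then
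\[
\E\varphi(h_\nu^\tau)=\E\Bigl[\Bigl(1+\frac\tau{4v_\nu}\mathcal J\Bigr)e^{\tau\partial^2/2N}\varphi\Bigr](h_\nu).
\]
The $\tau$-derivatives of this expression vanish on cubic polynomials. We may therefore subtract the cubic Taylor polynomial of $\varphi$ at zero before differentiating. With $\bar h:=2|h_\nu|+|g_\nu|/\sqrt N$, this gives, for $j\ge1$,
\begin{equation}\label{onecoord}
|\partial_\tau^j\,\E\varphi(h_\nu^\tau)|\lesssim\sum_{i=4}^{2j+4}N^{-i/2}\,\E\Bigl[(1+\sqrt N\bar h)^4\sup_{|y|\le\bar h}|\varphi^{(i)}(y)|\Bigr].
\end{equation}

Use \eqref{HS} with $\eta':=N^{-\eps}\eta\ge N^{-1-2\eps}$ and large $n$. Let $\mathcal X(H)$ be its main term minus $N\int f\rho$, so that $\mathcal X(H)=X(f)+O(1)$. Put $U(\tau):=\E\mathcal X(H^\tau)^2$ and $Y:=N^{3\eps}$.

By \eqref{crude}, on an overwhelming event all resolvent entries of $H^\tau$ on the line $\im z=\eta'$ are at most $Y/2$. By the resolvent expansion, they remain at most $Y$ if boundedly many coordinates are changed by $O(N^{-1/2+\eps})$. For all such matrices, every partial derivative of $\mathcal X^2$ of order $i$ is $O(N^2Y^{i+2})$. For arbitrary Hermitian matrices these derivatives are polynomially bounded.

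By the Leibniz rule, $U^{(k)}$ is a sum of terms in which the laws of $r\le k$ distinct coordinates are differentiated. There are $O(N^{2r})$ terms for each $r$. Apply \eqref{onecoord} to each of the $r$ coordinates. Since $N^{-i/2}Y^i\le N^{-2}Y^4$ for $i\ge4$, we obtain
\[
|U^{(k)}(\tau)|\lesssim\sum_{r\le k}N^{2r}(N^{-2}Y^4)^rN^2Y^2\lesssim N^3Y^{4k}.
\]
Take $\tau_0:=N^{-13\eps}$ and $k\ge3/\eps$. Then
\[
\Bigl|\sum_{j=0}^k(-1)^j\binom kjU(j\tau_0)\Bigr|\le\tau_0^k\sup_{[0,k\tau_0]}|U^{(k)}|\lesssim N^{3-k\eps}\le1 .
\]
By Corollary \ref{cor:gauss}, $U(j\tau_0)\lesssim N^{7\eps}$ for $1\le j\le k$. Hence $U(0)\lesssim N^{7\eps}$.
\end{proof}

\section{Below the Microscopic Scale}\label{sec:sub}

In this section we prove Proposition \ref{prop:high}. We treat $\mathcal Y=\Tr G(w)$, where $w=y+\ii\varsigma\eta$ and $\varsigma=\pm1$. For $\mathcal Y=1$, omit all objects attached to $y$.

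We take $\delta=c\eps$ with a small absolute constant $c$. The symbol $\sL$ denotes $N^{C\delta}$, where $C$ is an absolute constant that may change from line to line. Thus $\sL\le N^{\eps/4}$ throughout. Put
\[
k:=\lceil N^{17\delta}\rceil,\qquad d:=\lceil N^{2\delta}\rceil,\qquad K:=\lceil N^{2-4\delta}\eta\rceil,\qquad\varkappa:=\sqrt{K/N}.
\]
Then $K\ge N^{3\eps-4\delta}$ and $\varkappa\le N^{-\eps/2}$. We write $m_a:=m_a(E_0)\in\R$. The plan is to condition on all entries except $2K$ entries in each of $k$ rows.

\subsection{Conditioning}
Let $A:=\{1,\dots,k\}$. Let $\widehat H$ be the minor obtained by removing the rows and columns in $A$, and let $\widehat G$ be its resolvent. At the spectral parameter $x+\ii\ell$, Lemma \ref{lem:rho}, \eqref{count} and \eqref{entry} give
\[
|G_{ab}-\delta_{ab}m_a|\prec N^{-\eps},\qquad\ell\im\Tr G\prec1 .
\]
The same bounds hold for $\widehat G$. This follows from the identities
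\[
\widehat G_{bc}=G_{bc}-G_{bA}(G_{AA})^{-1}G_{Ac},\qquad\Tr G-\Tr\widehat G=\Tr\bigl[(G_{AA})^{-1}(G^2)_{AA}\bigr],
\]
together with $\|(G^2)_{AA}\|\le\|\im G_{AA}\|/\ell\prec kN^{-\eps}/\ell$.

Let the columns of $P$ be orthonormal eigenvectors of $\widehat H$ for the $r$ eigenvalues in $[x-\ell,x+\ell]$. We take them real if $\beta=1$. Let $\Lambda$ be the diagonal matrix of these eigenvalues. Let $G_\circ(z)$ be the part of $\widehat G(z)$ that comes from the other eigenvalues, and put $G_\circ:=G_\circ(x)$. Since $|\mathbf 1_{|u|>\ell}/u-1/(u-\ii\ell)|\le2\ell/(u^2+\ell^2)$, the bounds on $\widehat G$ show that the event
\begin{equation}\label{minor}
r\le N^\delta,\quad\|P^*e_b\|^2\le\sL N^{-1+\eps},\quad|(G_\circ)_{bc}-\delta_{bc}m_b|\le\sL N^{-\eps},\quad\|G_\circ e_b\|^2\le1/\ell
\end{equation}
is overwhelming. Objects defined in the same way at $y$ carry a tilde, and all bounds below are imposed on them too. Since $|x-y|>2\ell$, the matrix $\mathsf P:=(P,\wt P)$ has orthonormal columns.

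Fix $\widehat H$ satisfying \eqref{minor}. There are disjoint sets $C_a',C_a''\subset A^c$, $a\in A$, each of size $K$, such that each such set $C$ satisfies
\begin{equation}\label{sample}
\tfrac12\le\tfrac NK\,\mathsf P^*\mathbf 1_C\mathsf P\le2 .
\end{equation}
Indeed, choose the sets at random. By Hoeffding's inequality, the entries of $\frac NK\mathsf P^*\mathbf 1_C\mathsf P-1$ are then at most $\sL N^\eps K^{-1/2}+2k/N\le\sL N^{-\eps/2}$ with high probability.

Write the off-diagonal block of $H$ as $H_{A^cA}=V_0+B$. The $a$-th column $b_a$ of $B$ consists of the entries with row index in $C_a'\cup C_a''$, and $V_0$ contains the other entries. Given $\widehat H$, the matrices $V_0$, $B$ and $H_{AA}$ are independent. Put
\[
\sm:=\mathrm{diag}(m_a)_{a\in A},\qquad Q_0:=H_{AA}-x-V_0^*G_\circ V_0 .
\]
The standard moment bounds for linear and quadratic forms, together with \eqref{minor} and \eqref{VDE} at $E_0$, show that the following event is overwhelming:
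\begin{equation}\label{V0}
\|Q_0-\sm^{-1}\|\le\sL N^{-\eps},\quad\|P^*V_0\|\le\sL N^{-1/2},\quad\max_{b,a}|(G_\circ V_0)_{ba}|\le\sL N^{-\eps},\quad\|G_\circ V_0\|^2\le\sL/\ell .
\end{equation}
We fix such $V_0$ and $H_{AA}$. We also condition on the overwhelming event that all real coordinates of $B$ are at most $N^{-1/2+\delta}$ in modulus. These coordinates remain independent. They have means $O(N^{-D})$, variances $\sim1/N$ and fourth moments $O(N^{-2})$. From now on $\E$ is the expectation over $B$ with this law.

Put $\mathsf D:=\E B^*G_\circ B$, so that $\|\mathsf D\|\lesssim\varkappa^2$. Let $\mathcal G$ be the event
\begin{equation}\label{B}
\|P^*B\|\le\frac{\sL\varkappa}{\sqrt N},\quad\|B^*G_\circ V_0\|\le\frac{\sL\varkappa}{N^\eps},\quad\|B^*G_\circ B-\mathsf D\|\le\frac{\sL\varkappa^2}{N^\eps},\quad\|G_\circ B\|^2\le\frac\sL\ell .
\end{equation}
Hoeffding's inequality and the Hanson--Wright inequality \cite{RV}, with \eqref{minor}--\eqref{V0}, give $\mathbb P(\mathcal G^c)\le\exp(-N^{3\delta})$. For the third bound in \eqref{B}, note that the relevant blocks of $G_\circ$ have Hilbert--Schmidt norm at most $C\sqrt K+\sL KN^{-\eps}\le\sL KN^{-\eps}$.

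\subsection{An integral representation}
Let $\mathbb D$ be the disc $|z-x|\le4N^{3\delta}\eta$. For $z\in\mathbb D$ and complex $|t|\le2$, define
\begin{align*}
Q(z,t)&:=H_{AA}-z-(V_0^*+tB^*)G_\circ(z)(V_0+tB),\\
\sM(z,t)&:=\Lambda-z-P^*(V_0+tB)\,Q(z,t)^{-1}(V_0^*+tB^*)P .
\end{align*}
On $\mathcal G$ we have $\|\partial_zQ\|\le\sL/\ell$, because $\partial_zG_\circ(z)=G_\circ(z)^2$. Hence $\|Q^{-1}\|\lesssim1$ and
\begin{equation}\label{Mprime}
\|\sM\|\le1,\qquad\|\partial_z\sM+1\|\le\frac\sL{N\ell}\le1 .
\end{equation}
By \eqref{B} and the Neumann series,
\[
Q(x,t)^{-1}=Q_0^{-1}+tQ_0^{-1}(B^*G_\circ V_0+V_0^*G_\circ B)Q_0^{-1}+t^2Q_0^{-1}\mathsf DQ_0^{-1}+O(\sL\varkappa^2N^{-\eps/2}).
\]
Insert this into $\sM$ and use \eqref{V0}--\eqref{Mprime} and $\varkappa^2/N\le2\eta$. We find that, on $\mathcal G$,
\begin{equation}\label{Mexp}
\sM(z,t)=\sM_0+(x-z)+t\sM_1(B)-t^2\bigl(P^*B\sm B^*P+\sM_2\bigr)+\mathcal E(z,t),\qquad\|\mathcal E\|\le\sL N^{-\eps/2}\eta .
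\end{equation}
Here $\sM_0+t\sM_1(B)$ is the linear Taylor polynomial of $\sM(x,t)$ in $t$, and $\sM_2:=P^*V_0Q_0^{-1}\mathsf DQ_0^{-1}V_0^*P$. The matrices $\sM_0,\sM_1,\sM_2$ are Hermitian. The matrix $\sM_1$ is real-linear in $B$, while $\sM_0$ and $\sM_2$ do not depend on $B$. We regard the identity in \eqref{Mexp} as the definition of $\mathcal E$, for every $B$.

By Schur's formula, $\det(H-z)$ is the product of $\det\sM(z,1)$, $\det Q(z,1)$ and the factors $\mu-z$ over the eigenvalues $\mu$ of $\widehat H$ with $|\mu-x|>\ell$. Taking the logarithmic derivative gives
\[
\Tr G(z)=\frac{\mathsf p(z,1)}{\det\sM(z,1)},\qquad\mathsf p:=\bigl(\Tr G_\circ(z)-\Tr Q^{-1}\partial_zQ\bigr)\det\sM-\partial_z\det\sM .
\]
On $\mathcal G$, the function $\mathsf p$ is holomorphic in $(z,t)$ and bounded by $N^3$.

If $\im z=\eta$, then $\im Q(z,1)\le0$, and hence $\im\sM(z,1)\le-\eta$. Writing both inverse determinants as Gaussian integrals, we obtain
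\begin{equation}\label{rep}
\Tr G(z)\Tr G(w)=c_*\,\mathsf p(z,1)\wt{\mathsf p}(w,1)\int_{\mathbb C^r\times\mathbb C^{\wt r}}e^{-\ii\langle\phi,\sM(z,1)\phi\rangle-\ii\varsigma\langle\psi,\wt\sM(w,1)\psi\rangle}\dd\phi\,\dd\psi .
\end{equation}
The constant $c_*$ has modulus at most one, and the integrand has modulus at most $e^{-\eta(|\phi|^2+|\psi|^2)}$. We split the domain of integration into
\[
\Omega_1:=\{|\phi|^2\le N^{-3\delta}/\eta\},\qquad\Omega_2:=\{|\phi|^2+|\psi|^2>N^{3\delta}/\eta\}\setminus\Omega_1,
\]
and the remaining set $\Omega_3$. Let $\mathsf g(z):=\E[\mathbf 1_{\mathcal G}\Tr G(z)\Tr G(w)]$, and let $\mathsf g=\mathsf g_1+\mathsf g_2+\mathsf g_3$ be the corresponding decomposition. We consider it on the segment
\[
\Sigma:=\{x+u+\ii\eta:\ |u|\le N^{3\delta}\eta\}.
\]
Since $r,\wt r\le N^\delta$, all volume factors are at most $\exp(CN^\delta\log N)$. In particular $|\mathsf g_2|\le e^{-d}$ on $\Sigma$.

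The matrix $\sM(x,1)$ is Hermitian. So \eqref{Mprime} shows that $|e^{-\ii\langle\phi,\sM(z,1)\phi\rangle}|\le e^8$ on $\Omega_1$, for all $z\in\mathbb D$. Thus $\mathsf g_1$ is holomorphic on $\mathbb D$ and bounded there by $\exp(CN^\delta\log N)$. On $\Sigma$, it therefore differs from its Taylor polynomial of degree $d$ at $x$ by at most $e^{-d/2}$.

\subsection{Cancellation in the intermediate region}

\begin{lemma}\label{lem:cancel}
On $\Sigma$ we have $|\mathsf g_3|\le e^{-d/2}$.
\end{lemma}

\begin{proof}
Fix $z\in\Sigma$ and $(\phi,\psi)\in\Omega_3$. Define
\[
W(t,B):=\mathsf p(z,t)\,\wt{\mathsf p}(w,t)\exp\bigl(-\ii\langle\phi,\mathcal E(z,t)\phi\rangle-\ii\varsigma\langle\psi,\wt{\mathcal E}(w,t)\psi\rangle\bigr).
\]
By \eqref{Mexp}, the integrand in \eqref{rep}, including its prefactors, equals $W(1,B)\prod_{a\in A}e^{\ii\vartheta_a(b_a)}$ times a factor of modulus at most one that does not depend on $B$. The phases are real and have the form
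\[
\vartheta_a(b)=(\text{a linear function of }b)+m_a\,b^*\mathsf P\mathsf T\mathsf P^*b,\qquad\mathsf T:=\phi\phi^*\oplus\varsigma\psi\psi^* .
\]
If $\beta=1$, we replace $\mathsf T$ by its entrywise real part. In both cases,
\[
\tfrac12N^{-3\delta}/\eta\le\|\mathsf T\|_{\mathrm{HS}}\le N^{3\delta}/\eta .
\]

\emph{A single row.} Split $b_a=b'+b''$ according to the sets $C_a'$ and $C_a''$, and let $\check b',\check b''$ be independent copies of $b',b''$. The mixed difference
\begin{align*}
Z&:=\vartheta_a(b'+b'')-\vartheta_a(\check b'+b'')-\vartheta_a(b'+\check b'')+\vartheta_a(\check b'+\check b'')\\
&\phantom{:}=2m_a\re\bigl[(b'-\check b')^*\mathsf P\mathsf T\mathsf P^*(b''-\check b'')\bigr]
\end{align*}
does not involve the linear part. It is a bilinear form in independent symmetric variables. Hence $\E Z^4\lesssim(\E Z^2)^2$ and, by \eqref{sample},
\[
\E Z^2\sim N^{-2}\|\mathbf 1_{C_a'}\mathsf P\mathsf T\mathsf P^*\mathbf 1_{C_a''}\|_{\mathrm{HS}}^2\sim K^2N^{-4}\|\mathsf T\|_{\mathrm{HS}}^2 .
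\]
So $N^{-14\delta}\lesssim\E Z^2\lesssim N^{-2\delta}$. Since $|e^{\ii Z}-1|^2\ge Z^2-Z^4/12$, we get $\E|e^{\ii Z}-1|^2\gtrsim N^{-14\delta}$.

On the other hand, $e^{\ii\vartheta_a}$ has squared $L^2$-distance $2(1-|\E e^{\ii\vartheta_a}|)$ from some constant of modulus one. The triangle inequality for the four factors of $e^{\ii Z}$ gives $\E|e^{\ii Z}-1|^2\le32(1-|\E e^{\ii\vartheta_a}|)$. Therefore
\begin{equation}\label{onerow}
|\E e^{\ii\vartheta_a(b_a)}|\le1-cN^{-14\delta}.
\end{equation}

\emph{All rows.} On $\mathcal G$, the exponent in $W$ is bounded by $\sL N^{-\eps/2}\le1$ for all $|t|\le2$. So $|W|\lesssim N^6$ there. If $W=\sum_nW_n(B)t^n$, then
\[
\Bigl|W(1,B)-\sum_{n\le d}W_n(B)\Bigr|\lesssim N^62^{-d}\qquad\text{on }\mathcal G .
\]
The function $W$ depends on $B$ only through $tB$. Hence $W_n$ is a polynomial of degree at most $n$ in the real coordinates of $B$. If $|t|\le N^{-C}$, then $W$ is holomorphic and bounded by $N^C$ for all complex values of these coordinates in the unit disc. By Cauchy's estimates, the absolute values of all the coefficients of $\sum_{n\le d}W_n$ sum to at most $N^{Cd}$.

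Each monomial involves at most $d$ of the columns $b_a$. The other columns are independent of it, and \eqref{onerow} applies to each of them. Removing the indicator of $\mathcal G$ from the polynomial part, we conclude that
\[
\Bigl|\E\Bigl[\mathbf 1_{\mathcal G}W(1,B)\prod_ae^{\ii\vartheta_a}\Bigr]\Bigr|\lesssim N^62^{-d}+N^{Cd}\Bigl(\mathbb P(\mathcal G^c)+(1-cN^{-14\delta})^{k-d}\Bigr)\lesssim N^62^{-d}.
\]
The last step holds because the bracket is at most $2\exp(-c'N^{3\delta})$. Integrating over $\Omega_3$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
We have shown that, on $\Sigma$, the function $\mathsf g$ differs by $O(e^{-d/2})$ from a polynomial $\mathsf q$ of degree at most $d$. Trivially $|\mathsf g|\le N^2\eta^{-2}\le N^6$. Bernstein's inequality for polynomials then gives
\[
|\mathsf q^{(j)}|\lesssim N^6\Bigl(\frac d{N^{3\delta}\eta}\Bigr)^j\lesssim N^6(N^\delta\eta)^{-j}
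\]
on the middle half of $\Sigma$. There, the difference $\mathsf g-\mathsf q$ is $O(e^{-d/2})$, and its derivative of order $j+1$ is polynomially bounded. By the Landau--Kolmogorov inequality, its $j$-th derivative at $x+\ii\eta$ is $O(1)$. Hence $|\mathsf g^{(j)}(x+\ii\eta)|\lesssim N^6(N^\delta\eta)^{-j}$.

Finally, we average over the variables on which we conditioned. The exceptional events, including $\mathcal G^c$, have probability $O(N^{-D})$ for every $D$. On them the $j$-th derivative is $O(N^2\eta^{-j-2})$, so their contribution is negligible.
\end{proof}

\end{document}
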